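\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{question}[proposition]{Question}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\T}{\mathcal T}
\newcommand{\Hull}{\mathfrak H}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\ulim}{\lim\nolimits_\omega}

\title{Diffusive random walks and lacunary hyperbolicity of finitely generated groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A random walk on a finitely generated group is diffusive if its expected displacement after $n$ steps is $O(\sqrt n)$, the slowest rate possible in an infinite group. A group is lacunary hyperbolic if one of its asymptotic cones is an $\R$-tree.

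We prove that a diffusive lacunary hyperbolic group is virtually cyclic, as Erschler and Zheng predicted.

The proof gives the walk a limit set and a weak hull in an asymptotic cone, analogous to those in boundary convex cocompactness. It then applies a version of the Lee--Peres bound in the directions transverse to a homomorphism onto $\Z$.
\end{abstract}

\section{Introduction}

Negative curvature tends to make random walks fast. On a nonelementary hyperbolic group the simple random walk escapes at linear speed. On any infinite group it escapes at least at the rate $\sqrt n$, by work of Lee and Peres \cite{LP}. In this article we show that a group on which the walk has this minimal rate cannot look hyperbolic even along a sparse sequence of scales, unless it is virtually cyclic.

Groups that look hyperbolic along some sequence of scales were studied systematically by Olshanskii, Osin and Sapir \cite{OOS}, who called them \emph{lacunary hyperbolic}. They can be far from hyperbolic. There are elementary amenable examples that are not virtually cyclic \cite{OOS}. Recently Erschler and Zheng \cite{EZ} constructed lacunary hyperbolic groups that are \emph{lacunary diffusive}, meaning that the walk has the minimal rate along a subsequence of times. They stated their belief that a diffusive group which is not virtually cyclic cannot be lacunary hyperbolic. Our main theorem confirms this.

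\begin{theorem}\label{thm:main}
Let $G$ be a finitely generated group. If $G$ is diffusive and lacunary hyperbolic, then $G$ is virtually cyclic.
\end{theorem}

Throughout, finite groups count as virtually cyclic.

Two cases of Theorem \ref{thm:main} follow from earlier work. A finitely presented lacunary hyperbolic group is hyperbolic, by the appendix of Kapovich and Kleiner to \cite{OOS}. A lacunary hyperbolic group satisfying a law is virtually cyclic, by a theorem of Dru\c tu and Sapir \cite{DS}. Theorem \ref{thm:main} makes no assumption on presentations or laws, nor on how long the hyperbolic ranges of scales are.

\subsection*{Speed and lacunary hyperbolicity}

Let $\mu$ be a symmetric probability measure on $G$ whose support $S$ is finite and generates $G$. We use the word metric $d$ defined by $S$ and write $|g|=d(e,g)$. The ball of radius $\rho$ about the identity is $B(\rho)$. Let $(X_n)$ be the random walk with increments $\mu$, and put $a(n)=\E|X_n|$.

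\begin{definition}[Diffusive]
The group $G$ is \emph{diffusive} if $a(n)=O(\sqrt n)$ for some such $\mu$.
\end{definition}

Recall the Gromov product $(x\cdot y)_w=\frac12(d(w,x)+d(w,y)-d(x,y))$.

\begin{definition}[Hyperbolicity up to a scale]
The group $G$ is \emph{$(\delta,\rho)$-hyperbolic} if
\begin{equation}\label{eq:four}
(x\cdot y)_w\ge \min\{(x\cdot z)_w,(z\cdot y)_w\}-\delta
\end{equation}
whenever $\{w,x,y,z\}\subset G$ has diameter at most $\rho$.
\end{definition}

A lacunary hyperbolic group is $(\delta_i,\rho_i)$-hyperbolic for some sequences with $\delta_i\ge1$ and $\delta_i/\rho_i\to0$; see Subsection \ref{sub:cones}. So Theorem \ref{thm:main} follows from the next statement, which also says when the walk is fast.

\begin{theorem}\label{thm:window}
Suppose that $G$ is not virtually cyclic and is $(\delta_i,\rho_i)$-hyperbolic, where $\delta_i\ge 1$ and $\delta_i/\rho_i\to0$. Then, for every $\mu$ as above,
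\[
\max_{\delta_i^2\le n\le\rho_i^2}\frac{a(n)}{\sqrt n}\longrightarrow\infty\qquad\text{as } i\to\infty .
\]
\end{theorem}

\begin{remark}[On the hypotheses]
The lamplighter group $(\Z/2\Z)\wr\Z$ is diffusive and is a direct limit of hyperbolic groups. So it is not enough for $G$ to be such a limit. The examples of \cite{EZ} show that $a(n)/\sqrt n$ need not tend to infinity along all times. Erschler and Zheng also ask whether their Theorem 1.1 holds with ``diffusive'' in place of ``lacunary diffusive''. We do not decide this, but we show that lacunary hyperbolic groups cannot provide the examples.
\end{remark}

\begin{remark}[The elementary case]
Nonelementary random walks on trees have positive drift \cite{MT}. This does not prove Theorem \ref{thm:main}. The walk may see only a small part of an asymptotic cone, and a symmetric walk that fixes an end of a tree can be diffusive; see \cite{CKW} for walks of this kind. Most of our work goes into excluding this possibility.
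\end{remark}

\subsection*{Limit sets and weak hulls of random walks}

Our strategy resembles the boundary characterization of stable subgroups by Cordes and Durham \cite{CD}. They show that compactness of a limit set controls its weak hull, and then deduce properties of a subgroup from its action on that hull. We take two similar steps with a random walk in place of a subgroup. A lacunary hyperbolic group can have empty Morse boundary, so we work with the ends of an asymptotic cone and do not use their theorems directly.

Suppose that the walk is diffusive on a range of scales where $G$ looks like a tree. We show that it has a finite limit set $\Lambda$, which typical increments preserve. Bounded parts of the weak hull of $\Lambda$ are compact, so the walk returns near its starting point with definite probability. Theorems of Erschler--Ozawa \cite{EO} and Shalom \cite{Sh} then give a finite-index subgroup with a homomorphism $\varphi$ onto $\Z$.

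Sliding along the hull to a fixed level of $\varphi$ now defines a projection to $\ker\varphi$. In time $r^2$ the projected walk moves only $o(r)$. The last step, Theorem \ref{thm:transverse}, shows that this cannot happen in an amenable group when $\ker\varphi$ is infinite. That theorem uses no hyperbolicity. It can be read as a Lee--Peres bound transverse to $\varphi$.

\subsection*{Consequences for cones and embeddings}

A group is lacunary hyperbolic as soon as one of its asymptotic cones is hyperbolic or locally isometric to an $\R$-tree \cite[Section 3]{OOS}. Also, a geodesic space with a bi-Lipschitz embedding into an $\R$-tree is an $\R$-tree. Theorem \ref{thm:main} therefore gives:

\begin{corollary}
Let $G$ be diffusive and not virtually cyclic. Then:
\begin{enumerate}
\item no asymptotic cone of $G$ is hyperbolic or locally isometric to an $\R$-tree;
\item $G$ has no quasi-isometric embedding into a lacunary hyperbolic group.
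\end{enumerate}
\end{corollary}

\section{Background}

\subsection{Asymptotic cones}\label{sub:cones}

Fix a nonprincipal ultrafilter $\omega$ on the positive integers. The phrase \emph{almost all $i$} refers to $\omega$. Given $r_i\to\infty$, let $\widehat G$ be the group of sequences $(g_i)$ in $G$ with $\ulim|g_i|/r_i<\infty$, where sequences that agree for almost all $i$ are identified. The \emph{asymptotic cone} $\T$ is the metric space obtained from the pseudometric $\ulim d(g_i,g_i')/r_i$ on $\widehat G$. It is geodesic, it has a basepoint $o$ represented by the identity, and $\widehat G$ acts on it by isometries. Constant sequences give an action of $G$ that fixes $o$.

For subsets $E_i\subset G$, we write $\prod E_i$ for the set of sequences with $y_i\in E_i$ for almost all $i$. We pass from the cone back to the group by the following principle, which is proved by choosing a worst $y_i$ for each $i$.

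\begin{lemma}[Uniformity]\label{lem:uniform}
If every sequence $(y_i)\in\prod E_i$ has $\ulim F_i(y_i)\le b$, then for each $\eta>0$ we have $\sup_{E_i}F_i\le b+\eta$ for almost all $i$.
\end{lemma}

The same argument applies to tuples. In particular, if $\T$ is an $\R$-tree and $\eta>0$, then $G$ is $(\eta r_i,r_i)$-hyperbolic for almost all $i$. Conversely, suppose that $G$ is $(\delta_i,\rho_i)$-hyperbolic and $\delta_i\ll r_i\ll\rho_i$, where $u_i\ll v_i$ means $u_i/v_i\to0$. Then $\T$ is $0$-hyperbolic, so it is an $\R$-tree.

We identify the ends of an $\R$-tree with the unit-speed rays from $o$. If an isometry $z$ sends the end $\xi$ to the end $\xi'$, then there is $b$ with $|b|\le d(o,zo)$ and
\begin{equation}\label{eq:merge}
z\,\xi(s)=\xi'(s+b)\qquad\text{for all } s\ge d(o,zo).
\end{equation}

\subsection{Speed of random walks}

We use three known results.

\begin{theorem}\label{thm:known}
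Let $G$ be infinite.
\begin{enumerate}
\item If $\liminf a(n)/n=0$, then $G$ is amenable.
\item If $G$ is amenable, there is $c_0>0$ with $a(n)\ge c_0\sqrt n$ for all $n$.
\item If $G$ is amenable and $\limsup_n\P(|X_n|\le c\sqrt n)>0$ for every $c>0$, then some finite-index subgroup of $G$ maps onto $\Z$.
\end{enumerate}
\end{theorem}

Part (1) follows from Kesten's criterion \cite{Ke}. Part (2) is due to Lee and Peres \cite{LP}. It comes from the existence of a nonzero harmonic Hilbert-space cocycle \cite{Mok,KS}, and holds for every $\mu$ that we consider. In part (3), Erschler and Ozawa \cite{EO} show that the condition on the walk implies property $H_{\mathrm{FD}}$. Shalom \cite{Sh} shows that an infinite finitely generated amenable group with that property virtually maps onto $\Z$.

\subsection{Useful facts}

The first lemma is the usual argument of Ottaviani.

\begin{lemma}[Exponential tails]\label{lem:tails}
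Suppose $A\ge1$ and $a(k)\le A$ for all $k\le n$. Then $\P(\max_{k\le n}|X_k|>9Aj)\le3^{-j}$ for every integer $j\ge1$.
\end{lemma}

\begin{proof}
We have $\P(|X_k|>4A)\le1/4$ for $k\le n$. Let $\sigma$ be the first time at which $|X_\sigma|>8A$. On $\{\sigma\le n\}$, with conditional probability at least $3/4$ we have $d(X_\sigma,X_n)\le4A$, and hence $|X_n|>4A$. So $\P(\sigma\le n)\le1/3$. Since $|X_\sigma|\le9A$, restarting at $\sigma$ gives the result.
\end{proof}

Now suppose that $G_1\le G$ has finite index and that $\varphi\colon G_1\to\Z$ is onto. Put $N=\ker\varphi$ and choose $t\in G_1$ with $\varphi(t)=1$. Choose a set $Q\ni e$ of right coset representatives. Each $g\in G$ is uniquely $\bar g c$ with $\bar g\in G_1$ and $c\in Q$. Its \emph{height} is $h(g)=\varphi(\bar g)$. Thus
\[
h(\gamma g)=\varphi(\gamma)+h(g)\qquad(\gamma\in G_1).
\]
Fix $L\ge1$ such that $h$ is $L$-Lipschitz and $\{t\}\cup Q\subset B(L)$.

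\begin{lemma}[Heights are diffusive]\label{lem:height}
For each $g\in G$, the variables $(h(gX_k)-h(g))/\sqrt k$ converge in law to a nondegenerate Gaussian. Moreover, there are an integer $B\ge1$ and $c_1>0$ such that the following holds for all large integers $r$. If $\tau$ is the first time at which $|h(gX_\tau)|>r$, then
\[
\P(\tau>Br^2)\le\tfrac12\ \text{ when } |h(g)|\le r,\qquad \E\tau\ge c_1r^2\ \text{ when } |h(g)|\le r/2 .
\]
\end{lemma}

\begin{proof}
The induced chain on the finite set $G_1\backslash G$ is irreducible and symmetric. The increments of $h$ depend only on the current coset and the step. They have mean zero in the uniform distribution on cosets, because reversing an edge changes their sign. Hence there is a function $\chi$ of the coset such that $h+\chi$ is harmonic.

The martingale $(h+\chi)(gX_k)$ has bounded increments. Their conditional variance depends only on the coset, and is not identically zero because $h$ is unbounded. The martingale central limit theorem gives the first assertion. As there are finitely many cosets, it also gives the bound on $\P(\tau>Br^2)$. If $|h(g)|\le r/2$, the martingale moves by at least $r/2-2\max|\chi|$ before time $\tau$. Optional stopping gives the bound on $\E\tau$.
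\end{proof}

\section{The action of the random walk on the cone}\label{sec:action}

Suppose that Theorem \ref{thm:window} fails. After passing to a subsequence, we have $C_0\ge1$ with
\begin{equation}\label{eq:standing}
a(n)\le C_0\sqrt n\qquad\text{for }\delta_i^2\le n\le\rho_i^2\text{ and all } i.
\end{equation}
We assume this in the present section and in Subsections \ref{sub:character} and \ref{sub:projection}. By Theorem \ref{thm:known}(1), $G$ is amenable.

If $k\le n$ and $\delta_i^2\le n\le\rho_i^2/2$, then $a(k)\le a(n+k)+a(n)\le3C_0\sqrt n$. Lemma \ref{lem:tails} gives
\begin{equation}\label{eq:tails}
\P\Bigl(\max_{k\le n}|X_k|>27C_0j\sqrt n\Bigr)\le3^{-j}\qquad(j\ge1,\ \delta_i^2\le n\le\rho_i^2/2).
\end{equation}
Choose integers $r_i$ with $\delta_i\ll r_i\ll\rho_i$. Let $\T$ be the corresponding cone, which is an $\R$-tree. For $p\in\T$ we write $|p|=d(o,p)$.

\subsection{Independent paths overlap}

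We first construct measures that are almost stationary at the scale $r_i$ and give definite weight to one direction.

\begin{lemma}\label{lem:measures}
There are probability measures $m_i$ on $G$, points $z_i\in B(\rho_i/10)$, numbers $\ell_i\gg r_i$ and a constant $c>0$ such that:
\begin{enumerate}
\item $m_i(B(\rho_i/10))\to1$;
\item $\|\mu^{*k_i}*m_i-m_i\|_1\to0$ whenever $k_i=O(r_i^2)$;
\item $m_i\{w:(w\cdot z_i)_e\ge\ell_i\}\ge c$ for all large $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose integers $U_i,n_i$ with $r_i^2\ll U_i\ll n_i\ll\rho_i^2$. Fix $j_0$ with $(3/2)^{j_0}c_0>2^{j_0/2}C_0$. By Theorem \ref{thm:known}(2) and \eqref{eq:standing}, the ratios $a(2^{j+1}n_i)/a(2^jn_i)$ with $0\le j<j_0$ cannot all exceed $3/2$. Multiplying $n_i$ by a bounded power of two, we may assume that $a(2n_i)\le\frac32a(n_i)$.

Let $Y,Y'$ be independent copies of $X_{n_i}$. By symmetry, $Y^{-1}Y'$ has the law of $X_{2n_i}$. Hence
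\[
\E(Y\cdot Y')_e=a(n_i)-\tfrac12a(2n_i)\ge\tfrac14c_0\sqrt{n_i}.
\]
Also $(Y\cdot Y')_e\le|Y|$, whose second moment is $O(n_i)$ by \eqref{eq:tails}. Put $\ell_i=c_0\sqrt{n_i}/16$. The Paley--Zygmund inequality gives $c>0$ with $\P((Y\cdot Y')_e\ge2\ell_i)\ge4c$ for large $i$. Since $|Y'|\le\rho_i/10$ with probability tending to one, there is $z_i\in B(\rho_i/10)$ with $\P((Y\cdot z_i)_e\ge2\ell_i)\ge2c$.

Let $m_i$ be the law of $X_{n_i+V}$, where $V$ is uniform on $\{1,\dots,U_i\}$ and independent of the walk. By \eqref{eq:tails}, $d(X_{n_i},X_{n_i+V})\le\ell_i$ with probability tending to one. This gives (1) and (3). The norm in (2) is at most $2k_i/U_i$.
\end{proof}

\subsection{Definition of the limit set}

For $p\in G$ and $\eta>0$, define the \emph{shadow}
\[
\Sh_i(p,\eta)=\{w\in B(\rho_i/10):(e\cdot w)_p\le\eta r_i\}.
\]
The inequality is equivalent to $(w\cdot p)_e\ge|p|-\eta r_i$. The \emph{mass} of a point $p\in\T$ represented by $(p_i)$ is
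\[
\nu(p)=\lim_{\eta\downarrow0}\ \ulim m_i(\Sh_i(p_i,\eta)).
\]
It does not depend on the representative. Call two points of $\T$ \emph{incomparable} if neither lies on the segment from $o$ to the other.

\begin{lemma}[Properties of mass]\label{lem:mass}\leavevmode
\begin{enumerate}
\item If $q\in[o,p]$ and $d(p,q)\ge\eta>0$, then $\nu(p)\le\ulim m_i(\Sh_i(p_i,\eta))\le\nu(q)$.
\item The masses of pairwise incomparable points sum to at most one.
\item There is a ray from $o$ along which $\nu\ge c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $w\in\Sh_i(p_i,\eta)$. Both $(w\cdot p_i)_e$ and $(p_i\cdot q_i)_e$ are at least $|q_i|-o(r_i)$ along $\omega$, uniformly in $w$. By \eqref{eq:four}, so is $(w\cdot q_i)_e$. Thus $\Sh_i(p_i,\eta)\subset\Sh_i(q_i,\eta')$ for each $\eta'>0$ and almost all $i$.

(2) If $\Sh_i(p_i,\eta)$ meets $\Sh_i(q_i,\eta)$, then $(p_i\cdot q_i)_e\ge\min\{|p_i|,|q_i|\}-\eta r_i-\delta_i$. For incomparable $p,q$ and small $\eta$, this fails for almost all $i$.

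(3) Since $|z_i|\ge\ell_i\gg r_i$, geodesics from $e$ to $z_i$ converge to a ray. Represent a point of that ray by vertices $p_i$ on these geodesics. If $w\in B(\rho_i/10)$ and $(w\cdot z_i)_e\ge\ell_i$, then \eqref{eq:four} gives $(w\cdot p_i)_e\ge|p_i|-\delta_i$. Now apply Lemma \ref{lem:measures}.
\end{proof}

By (1), $\nu$ is nonincreasing along each ray $\xi$. Put $\nu(\xi)=\lim_{s\to\infty}\nu(\xi(s))$, and let $M$ be the supremum of these numbers. Then $M\ge c$.

\begin{definition}[Limit set and weak hull]
The \emph{limit set} $\Lambda$ is the set of ends $\xi$ with $\nu(\xi)=M$. The \emph{weak hull} $\Hull$ is the union of the rays from $o$ to $\Lambda$.
\end{definition}

We include the basepoint in the hull because $\Lambda$ may be a single end.

\begin{proposition}[The limit set is finite]\label{prop:finite}
The set $\Lambda$ is finite and nonempty, and $\sup_{|p|\ge s}\nu(p)\to M$ as $s\to\infty$. There are $\eta_0,s_0>0$ such that $\nu(p)\le M-\eta_0$ whenever $|p|\ge s_0$ and $p\notin\Hull$.
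\end{proposition}

\begin{proof}
Let $W=\{p:\nu(p)\ge c/2\}$. By Lemma \ref{lem:mass}(2), we can choose pairwise incomparable points $p^1,\dots,p^k\in W$ with $k$ as large as possible. Each point of $W$ is comparable with some $p^j$. Any two points of $W$ beyond the same $p^j$ are comparable, since otherwise they could replace $p^j$. So $W$ is contained in finitely many segments and rays from $o$. All the assertions follow, because $\nu$ is monotone along these rays and $\nu<c/2\le M/2$ outside $W$.
\end{proof}

\subsection{Invariance of the weak hull}

The atoms of largest mass of a stationary measure form an invariant set. This observation goes back to Furstenberg \cite{Fu}, and the next proposition is a version of it in the cone.

\begin{proposition}[Typical increments preserve the limit set]\label{prop:invariance}
Let $k_i=O(r_i^2)$ and $\eta>0$. There are $R>0$ and sets $E_i\subset B(Rr_i)$ such that $\ulim\P(X_{k_i}\in E_i)\ge1-\eta$ and every element of $\prod E_i$ preserves $\Lambda$.
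\end{proposition}

\begin{proof}
Fix $\xi\in\Lambda$ and $\eta_1>0$. By \eqref{eq:tails}, there is $R$ with $\ulim\P(|X_{k_i}|>Rr_i)\le\eta_1$. Take any $s\ge R+s_0+3$ so large that $\nu(q)\le M+\eta_1$ whenever $|q|\ge s-R-2$. Represent $p=\xi(s)$ by $(p_i)$, and put
\[
v_i(y)=m_i(\Sh_i(y^{-1}p_i,2)).
\]

Let $|y|\le Rr_i$ and $w\in\Sh_i(p_i,1)$. For almost all $i$ we have $(e\cdot y)_{p_i}\ge|p_i|-|y|>2r_i$. So \eqref{eq:four} forces $(y\cdot w)_{p_i}\le r_i+\delta_i\le2r_i$. Therefore $y^{-1}w$ lies either in $\Sh_i(y^{-1}p_i,2)$ or outside $B(\rho_i/10)$. Parts (1) and (2) of Lemma \ref{lem:measures} now give
\begin{equation}\label{eq:average}
M\le\ulim m_i(\Sh_i(p_i,1))\le\eta_1+\ulim\E\bigl[v_i(X_{k_i});\ |X_{k_i}|\le Rr_i\bigr].
\end{equation}

For $y\in\prod B(Rr_i)$, let $q$ be the point of $[o,y^{-1}p]$ at distance $2$ from $y^{-1}p$. Then $|q|\ge s-R-2$. By Lemma \ref{lem:mass}(1),
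\[
\ulim v_i(y_i)\le\nu(q)\le M+\eta_1 .
\]
By Lemma \ref{lem:uniform}, $v_i\le M+2\eta_1$ on $B(Rr_i)$ for almost all $i$. Set
\[
F_i=\{y\in B(Rr_i):v_i(y)\ge M-\eta_0/2\}.
\]
Then \eqref{eq:average} implies $\ulim\P(X_{k_i}\in B(Rr_i)\setminus F_i)\le6\eta_1/\eta_0$. If $y\in\prod F_i$, then $\nu(q)>M-\eta_0$, so $q\in\Hull$ by Proposition \ref{prop:finite}. In particular, $d(y^{-1}\xi(s),\Hull)\le2$.

The probability of $F_i$ can thus be made as close to one as we like, with $s$ arbitrarily large. Apply this to every $\xi\in\Lambda$, along a sequence $s_l\to\infty$, with errors whose sum is less than $\eta$. Let $E_i^{(l)}$ be the intersection of the sets obtained for $s_1,\dots,s_l$. Let $l(i)$ be the largest $l\le i$ with $\P(X_{k_i}\in E_i^{(l)})\ge1-\eta$, or $1$ if there is none. Then $\ulim l(i)=\infty$. Put $E_i=E_i^{(l(i))}$.

For $y\in\prod E_i$ and $\xi\in\Lambda$, all the points $y^{-1}\xi(s_l)$ are within $2$ of $\Hull$. Hence $y^{-1}\xi\in\Lambda$. Since $\Lambda$ is finite, $y$ preserves it.
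\end{proof}

Taking $k_i=1$ and $\eta<\min_{s\in S}\mu(s)$ gives:

\begin{corollary}\label{cor:Ginv}
The action of $G$ on $\T$ preserves $\Lambda$.
\end{corollary}

\section{Diffusivity and lacunary hyperbolicity}

We now use the hull to produce a homomorphism onto $\Z$, and then a projection to its kernel. Finally we show that no such projection can exist.

\subsection{Finite limit sets give homomorphisms onto $\Z$}\label{sub:character}

\begin{proposition}\label{prop:character}
Some finite-index subgroup of $G$ maps onto $\Z$.
\end{proposition}

\begin{proof}
Apply Proposition \ref{prop:invariance} with $k_i=r_i^2$ and $\eta=1/2$, obtaining $R$ and $E_i$. Choose $\xi\in\Lambda$ and represent $p=\xi(R)$ by $(p_i)$. By \eqref{eq:merge}, for $y\in\prod E_i$ the point $y^{-1}p$ lies in the compact set $\{q\in\Hull:|q|\le2R\}$.

Fix an integer $m\ge1$ and cover this compact set by $J$ balls of radius $1/(2m)$. By Lemma \ref{lem:uniform}, for almost all $i$ there is $E_i'\subset E_i$ with the following two properties. First, $\P(X_{r_i^2}\in E_i')\ge1/(3J)$. Second, all points $y^{-1}p_i$ with $y\in E_i'$ lie within $r_i/m$ of a single point. Thus
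\[
d(y'y^{-1}p_i,p_i)\le2r_i/m\qquad(y,y'\in E_i').
\]

Put $n=2mr_i^2$. By symmetry, $X_n$ has the law of a product of $m$ independent elements $y'y^{-1}$, where $y,y'$ are independent copies of $X_{r_i^2}$. With probability at least $(3J)^{-2m}$, this product moves $p_i$ by at most $2r_i$. In that case
\[
|X_n|\le2|p_i|+2r_i\le(2R+3)r_i=\frac{2R+3}{\sqrt{2m}}\sqrt n .
\]
Since $R$ does not depend on $m$, Theorem \ref{thm:known}(3) applies.
\end{proof}

Fix such a homomorphism $\varphi\colon G_1\to\Z$, with the notation introduced before Lemma \ref{lem:height}. The kernel $N$ is infinite, because $G$ is not virtually cyclic.

\subsection{The weak hull gives a projection}\label{sub:projection}

Let $\widehat G_1\le\widehat G$ consist of the sequences with entries in $G_1$. Dividing by $r_i$ and taking ultralimits gives an $L$-Lipschitz function $h_\omega$ on $\T$ and a homomorphism $\varphi_\omega\colon\widehat G_1\to\R$. They satisfy $h_\omega(zp)=\varphi_\omega(z)+h_\omega(p)$.

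\begin{lemma}[Height is linear along the hull]\label{lem:slope}
After possibly replacing $\varphi$ by $-\varphi$, there are $\xi_+\in\Lambda$ and $0<\kappa\le L$ with $h_\omega(\xi_+(s))=\kappa s$ for all $s\ge0$. Every element of $\widehat G_1$ that preserves $\Lambda$ fixes $\xi_+$.
\end{lemma}

\begin{proof}
Fix $\eta>0$, and take $k_i=\lceil\lambda r_i^2\rceil$ with $\lambda>0$ small. By \eqref{eq:tails} and Proposition \ref{prop:invariance}, there are sets $E_i\subset B(\eta r_i)$ with $\ulim\P(X_{k_i}\in E_i)\ge1/2$ such that all elements of $\prod E_i$ preserve $\Lambda$.

The limiting law of $h(X_{k_i})/r_i$ has no atoms, by Lemma \ref{lem:height}. So $h_\omega(yo)$ takes infinitely many values on $\prod E_i$. Choose $y,y'$ with different values that induce the same permutation of $\Lambda$ and satisfy $G_1y_i=G_1y_i'$ for almost all $i$. Then $z=y'y^{-1}$ belongs to $\widehat G_1$ and fixes every end in $\Lambda$. Moreover $d(o,zo)\le2\eta$ and $\varphi_\omega(z)\ne0$.

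Let $\xi\in\Lambda$ and $\psi(s)=h_\omega(\xi(s))$. By \eqref{eq:merge}, there is $b_\xi$ with $|b_\xi|\le2\eta$ and
\[
\psi(s+b_\xi)=\psi(s)+\varphi_\omega(z)\qquad(s\ge2\eta).
\]
Hence $b_\xi\ne0$, and $\psi(s)/s$ tends to $\kappa_\xi=\varphi_\omega(z)/b_\xi\ne0$. This limit does not depend on $\eta$, and $|\kappa_\xi|\le L$. The function $\psi(s)-\kappa_\xi s$ is $2L$-Lipschitz, vanishes at $0$, and has period $|b_\xi|$ on $[2\eta,\infty)$. Its absolute value is therefore at most $8L\eta$. Letting $\eta\to0$ shows that $\psi(s)=\kappa_\xi s$.

If $\xi\ne\xi'$ lie in $\Lambda$, then $z$ translates the line joining them, so $b_\xi=-b_{\xi'}$. Their slopes thus have opposite signs. After a possible change of sign, exactly one end $\xi_+\in\Lambda$ has positive slope. Elements of $\widehat G_1$ change $h_\omega$ by constants, so they preserve slopes. This proves the last assertion.
\end{proof}

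The following definition makes sense for any $G$, $\mu$ and $\varphi\colon G_1\to\Z$. The constant $B$ is the one from Lemma \ref{lem:height}.

\begin{definition}[$(r,\varepsilon)$-projections]\label{def:projection}
Let $r\ge1$ be an integer, let $\varepsilon>0$, and put $K=N\cap B(\varepsilon r)$. Suppose that $H\ge2r$, that $\theta$ is an automorphism of $N$, and that $\alpha\colon\{g:|h(g)|\le H\}\to N$ satisfies
\[
\alpha(xg)=\theta(x)\alpha(g)\qquad(x\in N).
\]
Call a pair $(g,g')$ \emph{close} if both points lie in the domain of $\alpha$ and $\alpha(g)^{-1}\alpha(g')\in K$. We say that $\alpha$ is an \emph{$(r,\varepsilon)$-projection} if the following hold whenever $|h(g)|\le2r$:
\begin{enumerate}
\item[(P1)] $(g,gs)$ is close for every $s\in S$;
\item[(P2)] $(g,gX_k)$ is close with probability at least $9/10$, for each $k\le Br^2$.
\end{enumerate}
\end{definition}

\begin{proposition}[Projections exist]\label{prop:projection}
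For every $\varepsilon>0$ and almost all $i$, there is an $(r_i,\varepsilon)$-projection.
\end{proposition}

\begin{proof}
By \eqref{eq:tails}, choose $R$ such that $\P(|X_k|>Rr_i)\le1/30$ for all $k\le Br_i^2$ and all large $i$. Choose an integer $A>2+2LR$, and put $H_i=Ar_i$.

Take geodesics in $G$ that start at $e$ and converge to the segment $\xi_+([0,(2A+1)/\kappa])$. For almost all $i$ and each integer $0\le j\le2H_i$, the $i$th geodesic has a vertex $x$ with $|h(x)-j|\le L$. Put $w_i(j)=\bar x\,t^{\,j-h(x)}$. This element lies in $G_1$, has height $j$, and is within $L+L^2$ of $x$. By Lemma \ref{lem:slope}, if $\ulim j_i/r_i=u$, then $(w_i(j_i))$ represents $\xi_+(u/\kappa)$. For $|h(g)|\le H_i$, define
\[
\alpha_i(g)=t^{-H_i}\,\bar g\,w_i(H_i-h(g))\in N .
\]
This map is equivariant for the automorphism $\theta_i(x)=t^{-H_i}xt^{H_i}$.

We claim the following. If $|h(g_i)|\le2r_i$, and if $y\in\widehat G$ preserves $\Lambda$ and has $d(o,yo)\le R$, then $(g_i,g_iy_i)$ is close for almost all $i$.

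Put $z_i=\bar g_i^{-1}\,\overline{g_iy_i}\in G_1$. Then $z_i=c_iy_i(c_i')^{-1}$ with $c_i,c_i'\in Q$, and these two sequences are constant for almost all $i$. By Corollary \ref{cor:Ginv}, $z=(z_i)$ preserves $\Lambda$, so it fixes $\xi_+$. Also $d(o,zo)\le R$ and $|\varphi_\omega(z)|\le LR$. In particular, $g_iy_i$ lies in the domain of $\alpha_i$ for almost all $i$. We have
\[
d(\alpha_i(g_i),\alpha_i(g_iy_i))=d\bigl(w_i(H_i-h(g_i)),\ z_i\,w_i(H_i-h(g_i)-\varphi(z_i))\bigr).
\]
Set $u=A-\ulim h(g_i)/r_i\ge A-2$. The two sequences on the right represent
\[
\xi_+(u/\kappa)\qquad\text{and}\qquad z\,\xi_+\bigl((u-\varphi_\omega(z))/\kappa\bigr).
\]
Since $(u-\varphi_\omega(z))/\kappa\ge R$, the second point lies on $\xi_+$ by \eqref{eq:merge}. Both points have height $u$, so they coincide. This proves the claim.

If (P1) failed for almost all $i$, a choice of counterexamples would contradict the claim and Corollary \ref{cor:Ginv}. Suppose that (P2) fails for almost all $i$, at $g_i$ and $k_i$. Apply Proposition \ref{prop:invariance} to $(k_i)$ with $\eta=1/30$, and intersect the resulting sets with $B(Rr_i)$. The limiting probability of these sets is at least $14/15>9/10$. So for almost all $i$ they contain an element $y_i$ for which $(g_i,g_iy_i)$ is not close. This again contradicts the claim.
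\end{proof}

\subsection{Amenable groups have no projections}

In this subsection we drop \eqref{eq:standing} and all assumptions of hyperbolicity.

\begin{theorem}\label{thm:transverse}
Let $G$ be finitely generated and amenable, and let $\mu$ be as in the introduction. Suppose that $G_1\le G$ has finite index and that $\varphi\colon G_1\to\Z$ is onto with infinite kernel $N$. Then there is $\varepsilon>0$ such that no $(r,\varepsilon)$-projection exists for large $r$.
\end{theorem}

We will specify $\varepsilon\le1/(4L)$ in Lemma \ref{lem:smooth}, in terms of $G$, $\mu$ and $\varphi$ only. Suppose that $\alpha$ is an $(r,\varepsilon)$-projection, with $r$ large. Put $\Sigma=\{g:|h(g)|\le r\}$.

The first lemma uses a variant of an argument of Milnor \cite{Mi}.

\begin{lemma}\label{lem:infinite}
The set $K=N\cap B(\varepsilon r)$ generates an infinite group.
\end{lemma}

\begin{proof}
Suppose that $\langle K\rangle$ is finite, and let $N'=\langle N\cap B(r/L)\rangle\supset\langle K\rangle$. Every element of $N'$ is joined to $e$ by a path in $\Sigma$. By (P1), $\alpha(N')\subset\alpha(e)\langle K\rangle$. Since $\alpha$ is injective on $N$, it follows that $N'=\langle K\rangle$.

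For large $r$ we have $t^{\pm1}Kt^{\mp1}\subset B(r/L)$. Hence $t$ normalizes $\langle K\rangle$. The group $N$ is generated by the conjugates under $\langle t\rangle$ of the elements $\gamma t^{-\varphi(\gamma)}$, where $\gamma$ runs over a fixed finite generating set of $G_1$. These elements lie in $K$ for large $r$. So $N=\langle K\rangle$ is finite, a contradiction.
\end{proof}

For a nonempty finite set $I$, give $\ell^2(I\times N)$ the norm defined by
\[
\|f\|^2=\frac1{|I|}\sum_{\iota\in I}\sum_{x\in N}f(\iota,x)^2 .
\]
For $y\in N$ put $f^y(\iota,x)=f(\iota,xy)$. This is an isometry, and $(f^y)^{y'}=f^{y'y}$. Call $f$ a \emph{density} if each $f(\iota,\cdot)$ is a probability distribution on $N$. Its \emph{defect} is
\[
D(f)=\max_{y\in K}\|f^y-f\|.
\]

As in \cite{LP}, we will compare displacement in a Hilbert space with the energy of a harmonic map. Here the map is harmonic only on $\Sigma$, and we use it to improve a given density.

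\begin{lemma}[Smoothing halves the defect]\label{lem:smooth}
If $\varepsilon$ is small enough, then for every density $f$ there is a density $f'$, on a possibly different index set, with
\[
D(f')\le\tfrac12D(f)\qquad\text{and}\qquad\|f'\|\ge\|f\|-12D(f).
\]
\end{lemma}

\begin{proof}
Write $D=D(f)$. On the domain of $\alpha$, define $\Phi(g)=f^{\alpha(g)}$. Then $\Phi(xg)=\Phi(g)^{\theta(x)}$ for $x\in N$. If $(g,g')$ is close, then $\|\Phi(g)-\Phi(g')\|\le D$. For the walk $(gX_k)$, let $\tau$ be the first time at which it lies outside $\Sigma$.

\medskip\noindent\emph{Step 1: the displacement at the exit time.} We show that
\begin{equation}\label{eq:exit}
\E\|\Phi(gX_\tau)-\Phi(g)\|^2\le144D^2\qquad(g\in\Sigma).
\end{equation}
Let $\sigma$ be the first $k\le\tau$ with $\|\Phi(gX_k)-\Phi(g)\|>2D$, and put $\sigma=\infty$ if there is none. Put $n=Br^2$.

On $\{\sigma\le n\}$ we have $|h(gX_\sigma)|\le r+L\le2r$. By (P2), with conditional probability at least $9/10$ the pair $(gX_\sigma,gX_n)$ is close. When this happens, $(g,gX_n)$ is not close. Applying (P2) at $g$ gives $\P(\sigma\le n)\le1/9$. With Lemma \ref{lem:height}, we obtain
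\[
\P(\sigma<\infty)\le\P(\sigma\le n)+\P(\tau>n)\le\tfrac23 .
\]
By (P1), the displacement at time $\sigma$ is at most $3D$. Restart the construction at $\sigma$, and let $Z$ be the number of restarts up to time $\tau$. Then $\P(Z\ge j)\le(2/3)^j$, so $\E(Z+1)^2\le15$. The total displacement is at most $3D(Z+1)$. This proves \eqref{eq:exit}.

\medskip\noindent\emph{Step 2: the energy of the harmonic extension.} For $|h(g)|\le r+L$, put $u(g)=\E\,\Phi(gX_\tau)$. Each $u(g)$ is a density, and $u(xg)=u(g)^{\theta(x)}$ for $x\in N$. The map $u$ is harmonic on $\Sigma$ and agrees with $\Phi$ outside $\Sigma$. By \eqref{eq:exit},
\begin{equation}\label{eq:norm}
\|u(g)\|\ge\|f\|-12D .
\end{equation}
For $g\in\Sigma$, define
\[
\mathcal E(g)=\sum_{s\in S}\mu(s)\|u(gs)-u(g)\|^2 .
\]
This function is $N$-invariant. Since $u(gX_{\min(k,\tau)})$ is a bounded martingale,
\begin{equation}\label{eq:martingale}
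\E\sum_{k<\tau}\mathcal E(gX_k)=\E\|\Phi(gX_\tau)-u(g)\|^2\le144D^2 .
\end{equation}
The inequality follows from \eqref{eq:exit}, because the mean minimizes the mean square distance.

Sum \eqref{eq:martingale} over the $(2r+1)|Q|$ points of $N\backslash\Sigma$. The induced walk on $N\backslash G$ has symmetric transition probabilities. So its Green function, with killing at $\tau$, is symmetric. Therefore
\[
\sum_{g\in N\backslash\Sigma}\mathcal E(g)\,\E_g\tau\le144(2r+1)|Q|D^2,
\]
where $\E_g\tau$ is the expected exit time from $g$. By Lemma \ref{lem:height},
\begin{equation}\label{eq:energy}
\sum_{g\in N\backslash G,\ |h(g)|\le r/2}\mathcal E(g)\le\frac{432|Q|}{c_1}\cdot\frac{D^2}{r}.
\end{equation}

\medskip\noindent\emph{Step 3: the new density.} Let $J=\{j\in\Z:|j|\le r/4\}$, so that $|J|\ge r/4$. For $j\in J$, let $\theta_j$ be the automorphism $x\mapsto\theta(t^jxt^{-j})$ of $N$. Define a density with index set $I\times J$ by
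\[
f'((\iota,j),x)=u(t^j)(\iota,\theta_j(x)).
\]
By \eqref{eq:norm}, $\|f'\|\ge\|f\|-12D$. For $y\in N$, equivariance gives $u(t^jy)=u(t^j)^{\theta_j(y)}$. Hence
\[
\|(f')^y-f'\|^2=\frac1{|J|}\sum_{j\in J}\|u(t^jy)-u(t^j)\|^2 .
\]

Let $y\in K$, and let $e=y_0,\dots,y_k=y$ be a geodesic, so that $k\le\varepsilon r$. Since $\varepsilon\le1/(4L)$, each point $t^jy_l$ has height at most $r/2$ in absolute value. For fixed $l$, these points have distinct heights, so they lie in distinct $N$-orbits. By \eqref{eq:energy},
\[
\frac1{|J|}\sum_{j\in J}\|u(t^jy_{l+1})-u(t^jy_l)\|^2\le\frac{C^2D^2}{r^2},\qquad\text{where } C^2=\frac{1728|Q|}{c_1\min_{s\in S}\mu(s)} .
\]
The triangle inequality gives $\|(f')^y-f'\|\le kCD/r\le\varepsilon CD$. Take $\varepsilon=\min\{1/(4L),1/(2C)\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transverse}]
The group $N$ is amenable and $K$ is finite. So the uniform distribution on a suitable F\o lner set of $N$ is a density $f_0$ with $D(f_0)\le\|f_0\|/48$. Iterating Lemma \ref{lem:smooth} gives densities $f_m$ with
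\[
D(f_m)\le2^{-m}D(f_0),\qquad\|f_m\|\ge\|f_0\|-24D(f_0)\ge\tfrac12\|f_0\| .
\]

Fix an integer $k\ge1$. By Lemma \ref{lem:infinite}, there are distinct $y_1,\dots,y_k\in N$, each a product of at most $k$ elements of $K$. The average of the translates $f_m^{y_1},\dots,f_m^{y_k}$ is within $kD(f_m)$ of $f_m$. This average is a density whose values are at most $1/k$, so its norm is at most $k^{-1/2}$. Consequently,
\[
\tfrac12\|f_0\|\le k^{-1/2}+k\,2^{-m}D(f_0).
\]
Letting $m\to\infty$ and then $k\to\infty$ gives $\|f_0\|=0$, a contradiction.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorems \ref{thm:window} and \ref{thm:main}]
If Theorem \ref{thm:window} fails, then \eqref{eq:standing} holds along a subsequence, and $G$ is amenable. Proposition \ref{prop:character} gives a homomorphism from a finite-index subgroup onto $\Z$, and its kernel is infinite. For one choice of its sign, Proposition \ref{prop:projection} gives $(r,\varepsilon)$-projections for every $\varepsilon>0$ and arbitrarily large $r$. This contradicts Theorem \ref{thm:transverse}.

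Theorem \ref{thm:main} follows, because lacunary hyperbolicity does not depend on the finite generating set.
\end{proof}

Our argument needs the whole cone to be a tree. In a cone that only has cut points, the walk might remain inside one piece of the tree-grading. We leave the following open.

\begin{question}
Can a diffusive group that is not virtually cyclic have a cut point in some asymptotic cone? Can it have nonempty Morse boundary?
\end{question}

\begin{thebibliography}{CKW}

\bibitem[CKW]{CKW} D.~I. Cartwright, V.~A. Kaimanovich and W.~Woess, \emph{Random walks on the affine group of local fields and of homogeneous trees}, Ann. Inst. Fourier 44 (1994).

\bibitem[CD]{CD} M.~Cordes and M.~G. Durham, \emph{Boundary convex cocompactness and stability of subgroups of finitely generated groups}, arXiv:1607.08899.

\bibitem[DS]{DS} C.~Dru\c tu and M.~Sapir, \emph{Tree-graded spaces and asymptotic cones of groups}, Topology 44 (2005).

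\bibitem[EO]{EO} A.~Erschler and N.~Ozawa, \emph{Finite-dimensional representations constructed from random walks}, Comment. Math. Helv. 93 (2018).

\bibitem[EZ]{EZ} A.~Erschler and T.~Zheng, \emph{Lacunary small groups and their subgroups}, arXiv:2612.05993.

\bibitem[Fu]{Fu} H.~Furstenberg, \emph{Noncommuting random products}, Trans. Amer. Math. Soc. 108 (1963).

\bibitem[Ke]{Ke} H.~Kesten, \emph{Full Banach mean values on countable groups}, Math. Scand. 7 (1959).

\bibitem[KS]{KS} N.~Korevaar and R.~Schoen, \emph{Global existence theorems for harmonic maps to non-locally compact spaces}, Comm. Anal. Geom. 5 (1997).

\bibitem[LP]{LP} J.~R. Lee and Y.~Peres, \emph{Harmonic maps on amenable graphs and a diffusive lower bound for random walks}, Ann. Probab. 41 (2013).

\bibitem[MT]{MT} J.~Maher and G.~Tiozzo, \emph{Random walks on weakly hyperbolic groups}, J. Reine Angew. Math. 742 (2018).

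\bibitem[Mi]{Mi} J.~Milnor, \emph{Growth of finitely generated solvable groups}, J. Differential Geom. 2 (1968).

\bibitem[Mok]{Mok} N.~Mok, \emph{Harmonic forms with values in locally constant Hilbert bundles}, J. Fourier Anal. Appl., special issue (1995).

\bibitem[OOS]{OOS} A.~Yu. Olshanskii, D.~V. Osin and M.~V. Sapir, \emph{Lacunary hyperbolic groups}, with an appendix by M.~Kapovich and B.~Kleiner, Geom. Topol. 13 (2009), 2051--2140.

\bibitem[Sh]{Sh} Y.~Shalom, \emph{Harmonic analysis, cohomology, and the large-scale geometry of amenable groups}, Acta Math. 192 (2004).

\end{thebibliography}

\end{document}
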